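\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\tot}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Diversity without Substitutes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much stability must a strategy-proof match give up when schools seek diversity along several attributes at once? Such objectives make students complements, so deferred acceptance fails. We answer the question, up to one logarithmic factor, for schools that combine merit with any concave diversity index. With $N$ students, $m$ schools, and $n$ types, there is a deterministic, exactly strategy-proof mechanism whose outcome at every preference profile becomes stable after adjusting $O(\sqrt{mnN}\log N)$ students, seats, and target units in total. In some markets every strategy-proof mechanism, even a random one, needs $\Omega(\sqrt{mnN})$ adjustments. Without incentive constraints, $4mn$ suffice. The mechanism rests on a deterministic procedure by which almost all agents agree on an approximate equilibrium, although none may use her own report.
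\end{abstract}

\section{Introduction}\label{sec:intro}
Institutions that value diversity seldom care about a single attribute. A district wants its schools to be mixed by income and by home language, and a graduate program balances gender as well as research fields. These institutions also compete for the same applicants, whose preferences are private. Can a centralized match respect such objectives and still make it safe to tell the truth?

For one institution and one attribute, \citet{emy} identify what should be chosen. They compare groups by majorizing their deviations from a target, and they show that a reserve-and-quota policy selects the highest-merit group among the most diverse ones. With one attribute and a fixed target, objectives of this kind make students substitutes. Deferred acceptance then extends the policy to a stable and strategy-proof match \citep{hm,kty}.

A second attribute removes this foundation. As an illustration, suppose school~1 has two seats and wants them balanced by gender and by income. Its two strongest candidates are a low-income woman $a$ and a high-income man $b$. Two weaker candidates, a high-income woman $c$ and a low-income man $d$, apply nowhere else. From $\{a,c,d\}$ the school takes $c$ and $d$, but once $b$ applies it takes $a$ and $b$. Thus $a$ and $b$ are complements. Now add school~2, which has one seat and ranks $a$ above $b$. Let $a$ prefer school~1 and $b$ prefer school~2, with both schools acceptable to both. If school~2 is empty, $b$ claims its seat. If $b$ holds the seat, $a$ is rejected by school~1 and displaces him. If $a$ holds it, $a$ and $b$ move together to school~1. No matching is stable.

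We therefore measure how far a matching is from being stable. Its \emph{instability} is the smallest total adjustment that makes it exactly stable, where an adjustment may set aside students, change capacities, and shift diversity targets. All three are counted in students. Schools may combine merit with any concave index of the composition of their class. This covers overlapping attributes, proportional targets, and policies that put diversity ahead of merit.

Our main result determines the least instability that is compatible with strategy-proofness. In every market with $N$ students, $m$ schools, and $n$ types, there is a deterministic strategy-proof mechanism whose instability is at most
\[
C\sqrt{mnN}\,\ln N
\]
at every preference profile, where $C$ is an absolute constant (Theorem~\ref{thm:upper}). Incentives are exact. We assume no prior over preferences, no limit economy, and no uniqueness or continuity of stable matchings. The number of schools may grow with the market: instability per student vanishes whenever the number of students per school is large relative to $n\ln^2N$.

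The bound is tight in all three parameters, apart from the logarithm. There are markets in which every strategy-proof mechanism, deterministic or random, has expected instability of order at least $\sqrt{mnN}$ at some profile (Theorem~\ref{thm:lower}). Two schools with proportional targets for two types already force order $\sqrt N$. A planner who knew the preferences could always achieve $4mn$ (Proposition~\ref{prop:cutoffs}). The square root is thus the cost of incentives, and randomization can lower the worst-case cost by at most a logarithmic factor.

The difficulty is one of coordination. A mechanism is strategy-proof if each student chooses subject to admission cutoffs computed from the reports of the others. For the result to be nearly stable, almost all students should face the same cutoffs. With complements, however, market-clearing cutoffs can jump, and near a jump a constant fraction of the students may be pivotal. Placing the jumps at random makes this unlikely at a given profile, but leaves bad profiles for every draw. We show that agreement can be reached deterministically at all profiles simultaneously (Proposition~\ref{prop:consensus}). This result does not use the structure of matching. It applies whenever an equilibrium can be recognized from counts of individual choices.

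\subsection{Related Literature}
Much of the literature on controlled school choice designs choice rules to which deferred acceptance applies \citep{ehyy,ey,kty}. When attributes overlap, \citet{kurata} and \citet{sy} preserve this approach by counting each student toward only one of her traits. \citet{mechinot} report on a market with richer requirements. \citet{hkw} and \citet{de} characterize, in a maximal-domain sense, when stable and strategy-proof mechanisms exist. We quantify what can be achieved outside these domains.

The closest work on stability allows complements and relaxes the problem. \citet{nv18,nv19} and \citet{nnt} obtain stable matchings after small changes to capacities or to proportionality constraints, and our measure of instability adapts their idea of near-feasibility. \citet{ah} and \citet{ckk} prove existence with a continuum of agents and derive approximations for large finite markets. Proposition~\ref{prop:cutoffs} is a result of the same kind, stated with cutoffs as in \citet{al}. These papers do not give exactly strategy-proof mechanisms for finite markets with complements.

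A second literature studies incentives in large markets. \citet{ab} weaken strategy-proofness, and \citet{kmrw} use differential privacy to obtain approximate truthfulness when schools rank students individually. Quoting each agent prices that are computed from other agents' reports is an old idea: see \citet{ch} and \citet{kov} for exchange economies under regularity conditions. \citet{hashimoto} constructs an exactly incentive-compatible random mechanism that approximates continuum mechanisms in large sampled markets. \citet{menunet} train leave-one-out menus for constrained matching and evaluate them numerically. Our guarantee is deterministic, holds at every profile of a finite market, and comes with a nearly matching lower bound.

Finally, the proof draws on ideas from computer science. \citet{gh} introduce randomized consensus estimates for auctions, and \citet{derand} derandomize auctions through a hat-guessing game. Our certificates resemble the random monotone formulas of \citet{tal}, and restarting after a detected failure is in the spirit of \citet{mt}. Turning a sparse graph into leave-one-out predictions is the one-inclusion method of \citet{hlw} and \citet{ds}. For Boolean functions, the relevant sparsity parameter is the degeneracy studied by \citet{glx}. The halving step in Lemma~\ref{lem:peel} parallels the bound on the rank of a decision tree in \citet{eh}. The new step is to let each restart depend on the whole history of failures, and to show that this makes the graph sparse everywhere.

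\section{Model}\label{sec:model}

\subsection{Preliminaries}
For a vector $x$, write $\tot{x}\coloneqq\sum_ix_i$ and $\|x\|\coloneqq\sum_i|x_i|$. For a real number $z$, write $z^+\coloneqq\max\{z,0\}$. A vector $\lambda$ is a \emph{supergradient} of a concave function $\Psi:\mathbb R^n\to\mathbb R$ at $x$ if $\Psi(x')\le\Psi(x)+\lambda\cdot(x'-x)$ for all $x'$. The set $\partial\Psi(x)$ of supergradients is nonempty and convex, and the graph of $\partial\Psi$ over any compact set is compact.

\subsection{Setup}
A \emph{market} has a set $\cA$ of $N\ge2$ students and a set $\cS$ of $m$ schools. Student $a$ has a publicly known type $\tau(a)\in\{1,\dots,n\}$, which records all of her attributes. For $A\subseteq\cA$, the vector $\xi(A)\in\mathbb Z_+^n$ counts the students of each type in $A$. School $s$ has a capacity $q_s\in\mathbb Z_+$, a target $t_s\in\mathbb R^n$, a concave \emph{diversity index} $\Psi_s:\mathbb R^n\to\mathbb R$, and merit scores $w_s:\cA\to\mathbb R$. Writing $w_s(A)\coloneqq\sum_{a\in A}w_s(a)$, it values a class $A$ at
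\[
U_s(A)\coloneqq\Psi_s\big(\xi(A)-t_s\big)+w_s(A).
\]

Two special cases motivate the model. In the first, there are several attributes, each of which partitions the types into categories. Given a strictly concave $g:\mathbb R\to\mathbb R$, let
\begin{equation}\label{eq:phi}
\Phi(x)\coloneqq\sum_{J}g\Big(\sum_{i\in J}x_i\Big),
\end{equation}
where $J$ runs over all categories of all attributes. Then $\Phi(\xi(A)-t_s)$ adds up, across attributes, target-adjusted Schur-concave indices of the kind used by \citet{emy}. In the second case, the index is a concave function of $x-\tot{x}r$ for a probability vector $r$. The school then aims at the proportions $r$ whatever the size of its class.

Each student $a$ has a private strict preference $R_a$ over $\cS\cup\{\varnothing\}$, where $\varnothing$ means being unassigned. A \emph{matching} is a map $\mu:\cA\to\cS\cup\{\varnothing\}$. The \emph{applicants} of $s$ at $\mu$ are the students who weakly prefer $s$ to their assignment. The matching is \emph{stable} if every student weakly prefers her assignment to $\varnothing$ and, for each school $s$, the class $\mu^{-1}(s)$ has at most $q_s$ members and maximizes $U_s$ among sets of at most $q_s$ applicants.

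A \emph{mechanism} for a market maps preference profiles to matchings, and a \emph{random mechanism} maps them to lotteries over matchings. A mechanism is \emph{strategy-proof} if truthful reporting is optimal for every student, whatever the others report. For a random mechanism, we require this in expectation, for every utility function that represents her preference.

\section{Stability and Cutoffs}\label{sec:cutoffs}
Since stable matchings need not exist, we count the changes that a matching needs in order to be stable.

\begin{definition}\label{def:instability}
The \emph{instability} of a matching $\mu$ at a profile $R$ is the minimum of
\[
|E|+\sum_{s\in\cS}\Big(|q'_s-q_s|+\|t'_s-t_s\|\Big)
\]
over all $E\subseteq\cA$, capacities $q'$, and targets $t'$ such that the restriction of $\mu$ to $\cA\setminus E$ is stable in the market with students $\cA\setminus E$, capacities $q'$, and targets $t'$.
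\end{definition}

The minimum is attained because the indices are continuous. Instability is zero exactly for stable matchings, and it is at most $N$ because we may take $E=\cA$. Preferences, merit scores, and indices are never adjusted. In particular, no student outside $E$ envies another student outside $E$ who has the same type and lower merit at the school in question.

We construct matchings from cutoffs. For each school, order the students of each type by decreasing merit, breaking ties in a fixed way. A \emph{cutoff vector} $p=(p_{s,i})$, with $p_{s,i}\in\{0,\dots,\xi_i(\cA)\}$, declares school $s$ \emph{open} to the first $p_{s,i}$ students of type $i$. A student's \emph{choice} at $p$ is her favorite among $\varnothing$ and the schools open to her. Let $h_s(p,R)\in\mathbb Z_+^n$ be the type distribution of the students who choose $s$.

\begin{definition}\label{def:support}
A family $y=(y_s)$ of vectors in $[0,N]^n$ \emph{supports} $p$ if, for each $s$, we have $\tot{y_s}\le q_s$ and there are $\lambda_s\in\partial\Psi_s(y_s-t_s)$ and $\gamma_s\ge0$, with $\gamma_s=0$ whenever $\tot{y_s}<q_s$, such that
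\[
w_s(a)+\lambda_{s,\tau(a)}-\gamma_s
\]
is nonnegative when $s$ is open to $a$ and nonpositive otherwise.
\end{definition}

Here $\lambda_{s,i}$ is the diversity bonus for type $i$ when the school expects the enrollment $y_s$, and $\gamma_s$ is the value of a seat. Whether $y$ supports $p$ does not depend on students' preferences.

\begin{proposition}\label{prop:cutoffs}
Fix a market and a profile $R$.
\begin{enumerate}[label=$(\roman*)$]
\item There are a cutoff vector $p$ and a family $y$ supporting it such that $\sum_s\|h_s(p,R)-y_s\|\le2mn$.
\item If $y$ supports $p$, and $\mu$ assigns every student outside a set $E$ her choice at $p$, then the instability of $\mu$ is at most $3|E|+2\sum_s\|h_s(p,R)-y_s\|$.
\end{enumerate}
\end{proposition}

Thus some matching has instability at most $4mn$. Its cutoffs depend on everyone's report, so selecting it need not be strategy-proof. Part $(ii)$ shows how much room there is to repair this: the market may clear only approximately, and a few students may face the wrong cutoffs.

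\section{Deterministic Consensus}\label{sec:consensus}
We now isolate the coordination problem. There are $N\ge2$ agents, each with a report in a set $\Sigma$ of size $\sigma\ge2$. There are also $D$ \emph{cells} and a finite set $P$ of \emph{queries}. A query places each agent in a cell, as a function of her identity and her own report. Let
\[
h(p,R)\in\Theta\coloneqq\{\theta\in\mathbb Z_+^D:\tot\theta=N\}
\]
count the agents that query $p$ places in each cell at the profile $R$. Finally, a set $\cM\subseteq P\times\Theta$ of \emph{admissible} pairs is given. We assume only that for every $R$ there is a query $p$ with $(p,h(p,R))\in\cM$. One may think of $p$ as prices, of $h$ as demand, and of $\cM$ as market clearing.

\begin{proposition}\label{prop:consensus}
Let $L\coloneqq\ln|P|+2D\ln(N+1)+11\ln(N\sigma)$ and $\varepsilon\in(0,1]$. There are functions $f:\Sigma^N\to\cM$ and $f_a:\Sigma^{N-1}\to\cM$, one for each agent $a$, such that at every profile $R$:
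\begin{enumerate}[label=$(\roman*)$]
\item If $f(R)=(p,\theta)$, then $\|\theta-h(p,R)\|\le4L/\varepsilon$.
\item $f_a(R_{-a})=f(R)$ for all but at most $4(\varepsilon N+D)\log_2(12N)$ agents.
\end{enumerate}
\end{proposition}

We call $f_a(R_{-a})$ the \emph{guess} of agent $a$. The following example shows why the obvious selections fail.

\begin{example}\label{ex:majority}
Each agent reports yes or no. The outcome must be ``high'' if at least two thirds say yes and ``low'' if at most one third do. Suppose the outcome depends only on the number of yes reports. It then changes between some $k$ and $k+1$ in the middle third. For each pair of profiles at these two levels that differ in one report, the agent concerned makes the same guess at both, and so is wrong at one. There are $\binom Nk(N-k)$ such pairs among $\binom{N+1}{k+1}$ profiles. Hence some profile has at least $(N-k)(k+1)/(N+1)$ wrong guesses, a constant fraction of the agents. By contrast, Proposition~\ref{prop:consensus}, with $\varepsilon$ a large multiple of $(\ln N)/N$, gives a rule with $O(\log^2N)$ wrong guesses at every profile.
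\end{example}

The construction uses \emph{certificates}, each of which inspects about $\varepsilon N$ reports and makes a claim about the counts. We draw a list of them so that every true claim is certified, while a badly false claim is certified only with small probability. If a profile certifies two conflicting claims, the procedure restarts with a fresh list. Which list comes next depends on all the conflicts found so far.

Some profiles restart many times, so we cannot simply write off every agent whose report is inspected. Each restart is unlikely, however, and restarts with different histories are independent. The lists can therefore be fixed so that no connected set of $3N$ profiles contains $N$ distinct restarts. We show that this property alone allows almost every agent to reconstruct the history without her own report.

\section{Strategy-Proof Mechanisms}\label{sec:mechanisms}
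We apply Proposition~\ref{prop:consensus} with cutoff vectors as queries. There is a cell for each school and type, and one more for the unassigned. A query places each student according to her type and her choice. A pair $(p,\theta)$ is admissible if some $y$ supporting $p$ satisfies $\sum_s\|\theta_s-y_s\|\le2mn$. The \emph{consensus mechanism} has two steps:
\begin{description}
\item[Set cutoffs:] For each student $a$, compute the cutoff vector in $f_a(R_{-a})$.
\item[Assign seats:] Assign $a$ her choice at that cutoff vector.
\end{description}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that every market has a deterministic strategy-proof mechanism that assigns no student to an unacceptable school and whose instability is at most $C\sqrt{mnN}\ln N$ at every profile.
\end{theorem}

The bound does not depend on the curvature of the indices or on their weight relative to merit. This lets us treat schools that put diversity first. Call a school \emph{diversity-first} if it admits as many applicants as its capacity allows, maximizes $\Phi_s(\xi(A)-t_s)$ among such classes for an index $\Phi_s$ of the form \eqref{eq:phi}, and maximizes total merit among the classes that remain. With one attribute, this is the reserve-and-quota policy of \citet{emy}. Stability and instability are defined as before, with this criterion in place of $U_s$.

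\begin{corollary}\label{cor:lex}
Theorem~\ref{thm:upper} holds, with the same constant, when some or all schools are diversity-first.
\end{corollary}

In the adjusted market, then, no diversity-first school has an equally large group of applicants that is weakly more diverse than its class on every attribute, in the sense of majorization, and strictly more diverse on one.

\begin{remark}\label{rem:capacity}
As in the literature on near-feasible matchings, the mechanism may exceed capacities, in total by at most the bound of Theorem~\ref{thm:upper}. Let $k$ be that bound, rounded up. If capacities are rigid, close every school with $q_s<k$, reduce every other capacity by $k$, and apply the theorem to the remaining schools. By Definition~\ref{def:instability}, an open school then enrolls at most $(q_s-k)+k$ students. The resulting mechanism is strategy-proof, never exceeds a capacity, and has instability at most $(m+1)k$ in the original market. For fixed $m$ and $n$, this is still $O(\sqrt N\log N)$.
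\end{remark}

\begin{remark}\label{rem:limits}
Theorem~\ref{thm:upper} is an existence result. The functions $f_a$ are obtained by the probabilistic method, and we do not claim that they can be computed efficiently. They use students' identities, as Example~\ref{ex:majority} suggests they must. The bound controls the total adjustment, and does not say how it is divided among schools.
\end{remark}

We now show that no mechanism can do substantially better.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C'>0$ such that, whenever $m,n\ge2$ and $N\ge C'mn$, there is a market with $N$ students, $m$ schools, and $n$ types in which every strategy-proof random mechanism has expected instability at least $c\sqrt{mnN}$ at some profile.
\end{theorem}

We close with the market from which the lower bound is built.

\begin{example}\label{ex:lower}
There are students $\alpha_1,\dots,\alpha_\ell$ of type $\alpha$, students $\beta_1,\dots,\beta_\ell$ of type $\beta$, and two schools $s$ and $s'$, each with capacity $4\ell$ and target $0$. Merit lies in $(0,1)$ and is the same at both schools. The merit of $\alpha_u$ strictly decreases in $u$, and that of $\beta_u$ strictly increases in $u$. The indices are
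\[
\Psi_s(x)=-(x_\alpha-2x_\beta)^2\qquad\text{and}\qquad\Psi_{s'}(x)=-(x_\beta-2x_\alpha)^2.
\]
Up to a constant factor, these penalize the squared distance between $x$ and $\tot xr$ for $r=(2/3,1/3)$ and $r=(1/3,2/3)$. Every type-$\alpha$ student ranks $s$ first, and every type-$\beta$ student ranks $s'$ first. A student is \emph{flexible} if she finds the other school acceptable and \emph{rigid} otherwise.

Each school needs students of both types, and the types disagree about which school should be large. Suppose that in almost every pair $(\alpha_u,\beta_u)$ exactly one student is rigid. A nearly stable matching then behaves like a vote: the type with more rigid members gets its preferred school. But strategy-proofness says that a student's chance of her first choice cannot depend on whether she is rigid. A voter is pivotal with probability of order $1/\sqrt\ell$, and the proof shows that offsetting this influence takes order $\sqrt\ell$ adjustments.
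\end{example}

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:cutoffs}]
\emph{Part $(i)$:} Allow real cutoffs $p_{s,i}\in[0,\xi_i(\cA)]$. If $a$ is the $k$-th student of type $i$ in the order of school $s$, let $s$ be open to $a$ with probability
\[
\pi_{s,a}(p)\coloneqq\min\{1,(p_{s,i}-k+1)^+\},
\]
independently across pairs $(s,a)$. Let $y_s(p)\in[0,N]^n$ be the expected type distribution of the students who choose $s$. It is continuous in $p$.

Let $\Lambda$ be a closed ball containing $\partial\Psi_s(x-t_s)$ for all $s$ and all $x\in[0,N]^n$. Choose $\bar\gamma>0$ larger than $w_s(a)+\lambda_{\tau(a)}$ for all $s$, $a$, and $\lambda\in\Lambda$. Consider the correspondence that sends $(p,\lambda,\gamma)$, with $\lambda_s\in\Lambda$ and $\gamma_s\in[0,\bar\gamma]$, to the set of $(p',\lambda',\gamma')$ such that:
\begin{itemize}
\item $p'$ maximizes $\sum_{s,a}\pi_{s,a}(p')\big(w_s(a)+\lambda_{s,\tau(a)}-\gamma_s\big)$;
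\item $\lambda'_s\in\partial\Psi_s(y_s(p)-t_s)$ for every $s$;
\item $\gamma'_s$ maximizes $\gamma'_s(\tot{y_s(p)}-q_s)$ over $[0,\bar\gamma]$ for every $s$.
\end{itemize}
Because students are ordered by merit, the first objective is concave in $p'$. Its maximizers are the $p'$ with $\pi_{s,a}(p')=1$ where the coefficient is positive and $\pi_{s,a}(p')=0$ where it is negative. The correspondence has nonempty convex values and a closed graph, so Kakutani's theorem gives a fixed point $(p,\lambda,\gamma)$.

Put $y_s\coloneqq y_s(p)$. If $\tot{y_s}>q_s$, then $\gamma_s=\bar\gamma$, so $s$ is open to nobody and $y_s=0$, a contradiction. If $\tot{y_s}<q_s$, then $\gamma_s=0$. At the rounded cutoffs $\lfloor p\rfloor$, school $s$ is open to $a$ exactly when $\pi_{s,a}(p)=1$. Hence $y$ supports $\lfloor p\rfloor$. At most $mn$ students face a probability strictly between $0$ and $1$, and rounding affects only their choices. Each contributes at most $2$ to $\sum_s\|h_s(\lfloor p\rfloor,R)-y_s\|$.

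\medskip\noindent\emph{Part $(ii)$:} Let $A_s\coloneqq\mu^{-1}(s)\setminus E$ and $z_s\coloneqq\xi(A_s)-y_s$. Then
\[
\sum_s\|z_s\|\le|E|+\sum_s\|h_s(p,R)-y_s\|.
\]
Set $t'_s\coloneqq t_s+z_s$. Set $q'_s\coloneqq|A_s|$ if $\tot{y_s}=q_s$, and $q'_s\coloneqq\max\{q_s,|A_s|\}$ otherwise. In both cases $|q'_s-q_s|\le\|z_s\|$, so the total adjustment is within the stated bound.

It remains to check stability on $\cA\setminus E$. Every student there weakly prefers her choice to $\varnothing$. School $s$ is open to the members of $A_s$, and closed to its other applicants, who would otherwise have chosen it. For any set $A$ of at most $q'_s$ applicants, Definition~\ref{def:support} therefore gives
\begin{equation}\label{eq:kkt}
\lambda_s\cdot\big(\xi(A)-\xi(A_s)\big)+w_s(A)-w_s(A_s)\le\gamma_s\big(|A|-|A_s|\big)\le0.
\end{equation}
The last inequality holds because $\gamma_s=0$ or $|A_s|=q'_s$. Since $\xi(A_s)-t'_s=y_s-t_s$, the vector $\lambda_s$ is a supergradient of $\Psi_s$ at $\xi(A_s)-t'_s$. The left side of \eqref{eq:kkt} is thus an upper bound on the gain from replacing $A_s$ with $A$ under the target $t'_s$.
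\end{proof}

The proof of Proposition~\ref{prop:consensus} uses three lemmas. Throughout, put
\[
b\coloneqq2(\varepsilon N+D)\qquad\text{and}\qquad\delta\coloneqq(N\sigma)^{-11}.
\]
A \emph{test} is a set of profiles, together with a set of agents that it \emph{reads}, such that membership depends only on the reports of those agents. A \emph{book} consists of two finite ordered lists of tests, called \emph{certificates} and \emph{alarms}. Each certificate carries a label in $P\times\Theta$.

\begin{lemma}\label{lem:book}
There is a random book, all of whose tests read at most $b$ agents, such that for every profile $R$:
\begin{enumerate}[label=$(\roman*)$]
\item In every realization and for every $p$, some certificate labeled $(p,h(p,R))$ contains $R$.
\item In every realization in which no alarm contains $R$, the label $(p,\theta)$ of any certificate containing $R$ satisfies $\|\theta-h(p,R)\|\le4L/\varepsilon$.
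\item The probability that some alarm contains $R$ is at most $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le k\le N$, let $r\coloneqq\lceil\varepsilon k\rceil\le k$ and $\rho\coloneqq\binom kr/\binom Nr$. Draw $\lceil N/\rho\rceil$ independent uniform sets of $r$ agents. A given set of $k$ agents contains none of them with probability at most $e^{-N}$, and there are at most $2^N$ such sets. We can therefore fix a family $\mathcal F_k$ of at most $(N+1)/\rho$ sets of size $r$ such that every set of $k$ agents contains a member. Let $\mathcal F_0\coloneqq\{\varnothing\}$.

Suppose $\mathcal F_k$ is relabeled by a uniform random permutation of the agents. A fixed set of $k'<k$ agents then contains a member with probability at most
\begin{equation}\label{eq:false}
(N+1)\frac{\binom{k'}r}{\binom kr}\le(N+1)\Big(\frac{k'}k\Big)^{r}\le(N+1)e^{-\varepsilon(k-k')}.
\end{equation}

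Draw an independent uniform permutation $\pi_c$ for each cell $c$. For each $(p,\theta)\in P\times\Theta$ and each selection of sets $F_c\in\pi_c(\mathcal F_{\theta_c})$, one per cell, include a certificate labeled $(p,\theta)$. It consists of the profiles at which, for every $c$, query $p$ places all of $F_c$ in cell $c$. It reads at most $\sum_c\lceil\varepsilon\theta_c\rceil\le b/2$ agents. The alarms are the intersections of two certificates labeled $(p,\theta)$ and $(p,\theta')$, with the same $p$ and with $\|\theta-\theta'\|>4L/\varepsilon$. Order both lists in any fixed way.

Part $(i)$ follows from the choice of the families $\mathcal F_k$, and Part $(ii)$ follows from Part $(i)$. For Part $(iii)$, note that a profile in an alarm lies in a certificate whose label satisfies $\|\theta-h(p,R)\|>2L/\varepsilon$. Fix such a label. Since $\theta$ and $h(p,R)$ have the same total, $\sum_c(\theta_c-h_c(p,R))^+>L/\varepsilon$. By \eqref{eq:false} and independence across cells, $R$ lies in a certificate with this label with probability at most $(N+1)^De^{-L}$. There are at most $|P|(N+1)^D$ labels, and $|P|(N+1)^{2D}e^{-L}=\delta$.
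\end{proof}

Consider the tree whose nodes are the finite sequences of positive integers. The root is the empty sequence, and the children of $v$ are $v1,v2,\dots$. Suppose each node carries a realization of the book. Let $j_v(R)$ be the position of the first alarm at $v$ that contains $R$, with $j_v(R)=\infty$ if there is none.

The \emph{path} of $R$ starts at the root. On reaching $v$, it ends if $j_v(R)=\infty$. Otherwise we say that $R$ \emph{trips} $v$, and the path moves to the child $vj$ with $j=j_v(R)$. Let $\kappa(R)$ be the set of nodes that $R$ trips. Two profiles are \emph{neighbors through $a$} if they differ in the report of $a$ only. A set of profiles is \emph{connected} if it is connected in the graph of neighbors.

\begin{lemma}\label{lem:tree}
The books can be chosen so that every path is finite and every connected set $Q$ of $3N$ profiles satisfies $\big|\bigcup_{R\in Q}\kappa(R)\big|<N$.
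\end{lemma}

\begin{proof}
Draw the books independently. A given profile trips at least $k$ nodes with probability at most $\delta^k$, so almost surely all paths are finite.

Fix a set $Q$ of $3N$ profiles. Follow their paths one after another, revealing the book at a node when that node is first reached. Call a revealed node \emph{bad} if one of its alarms contains a member of $Q$. Conditional on everything revealed earlier, a node is bad with probability at most $3N\delta$. Every tripped node is bad. Every revealed node that is not bad ends a path, so there are at most $3N$ of those. Hence, if $Q$ trips at least $N$ nodes, then at least $N$ bad nodes occur within the first $4N$ revelations. This has probability at most $2^{4N}(3N\delta)^N=(48N\delta)^N$.

A connected set can be listed so that each profile after the first is a neighbor of an earlier one. There are thus at most $\sigma^N(3N\cdot N\sigma)^{3N}$ connected sets of size $3N$. The probability that one of them violates the lemma is at most
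\[
\sigma^N(3N^2\sigma)^{3N}(48N\delta)^N=\Big(\frac{1296}{N^4\sigma^7}\Big)^N<1,
\]
because $N,\sigma\ge2$.
\end{proof}

Fix such books from now on.

\begin{lemma}\label{lem:peel}
Every nonempty set $H$ of profiles contains a profile $R$ with the following property: there are at most $2b\log_2(6N)$ agents through whom $R$ has a neighbor $R'\in H$ with $\kappa(R')\ne\kappa(R)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Slots.} Let $T$ be a finite set of nodes that contains the root and the parent of each of its other members. For $v\in T$, divide the set $\{j\ge1:vj\notin T\}$ into maximal intervals of integers, and count $\{\infty\}$ as one further interval. A \emph{$T$-slot} is a pair $(v,I)$, where $v\in T$ and $I$ is one of these intervals. The slot of a profile $R$ is $(v,I)$, where $v$ is the last node of $T$ on its path and $j_v(R)\in I$. Slots have three properties.
\begin{enumerate}[label=(\alph*)]
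\item There are at most $3|T|-1$ slots. Indeed, a node with $k$ children in $T$ has at most $k+2$ intervals.
\item If $T\subseteq T'$, then two profiles in the same $T'$-slot $(v,I)$ are in the same $T$-slot. If $v\notin T$, both paths leave $T$ by the same edge. If $v\in T$, then $I$ is contained in an interval for $T$.
\item If $\kappa(R)\subseteq T$, then the slot $(v,I)$ of $R$ determines $\kappa(R)$. It consists of the proper ancestors of $v$, together with $v$ itself when $I\ne\{\infty\}$.
\end{enumerate}

\noindent\emph{Step 2: A small set of representatives.} For a set $Q$ of profiles, let $T(Q)$ consist of the root and all nodes tripped by members of $Q$. Call $Q$ \emph{spread} if it is connected and its members lie in distinct $T(Q)$-slots. By (a), a spread set of size $3N$ would have $|T(Q)|\ge N+1$, which contradicts Lemma~\ref{lem:tree}. Start with one profile of $H$, and add profiles of $H$ one at a time for as long as the set can be kept spread. The process ends with a spread set $Q\subseteq H$ of size less than $3N$.

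Put $T\coloneqq T(Q)$. Let $Y$ be the set of profiles $R'$ such that $\kappa(R')\subseteq T$ and the $T$-slot of $R'$ contains a member of $Q$. We claim that every $R'\in H$ that neighbors a member of $Q$ lies in $Y$. This is clear if $R'\in Q$. Otherwise $Q\cup\{R'\}$ is connected but not spread. By (b), the members of $Q$ remain in distinct $T(Q\cup\{R'\})$-slots, so $R'$ shares such a slot with some $R''\in Q$. By (c), $\kappa(R')=\kappa(R'')$. Hence $T(Q\cup\{R'\})=T$, which proves the claim.

\medskip\noindent\emph{Step 3: Choosing a representative.} For $v\in T$, let $Y_v$ be the set of profiles in $Y$ whose path contains $v$. We prove the following statement by induction from the leaves of $T$ to its root.
\begin{quote}
If $k\coloneqq|Q\cap Y_v|\ge1$, then for some $R\in Q\cap Y_v$ there are at most $2b(1+\log_2k)$ agents through whom $R$ has a neighbor in $Y_v$ that lies in a different $T$-slot.
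\end{quote}
Partition $Y_v$ according to the value of $j_v$. There is a \emph{child class} $Y_{vj}$ for each $vj\in T$, and a \emph{slot class} for each slot $(v,I)$. Discard the empty classes, and order the others by their values of $j_v$. Each contains a member of $Q$, by the definition of $Y$.

Suppose there is only one class. If it is a slot class, no agent is counted. If it is a child class, the statement is the induction hypothesis for that child.

Suppose there are at least two classes. If one of the first two is a slot class, select the earliest slot class. Otherwise, select whichever of the first two has fewer members of $Q$, breaking a tie arbitrarily. In either case, the selected class is preceded by at most one class, and any such class is a child class. Let $R$ be in the selected class, and let $R'\in Y_v$ be a neighbor through $a$ that lies outside it.
\begin{itemize}
\item If $R'$ is in a later class, then alarm number $j_v(R)$ at $v$ contains $R$ but not $R'$. So this alarm reads $a$.
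\item If $R'$ is in the preceding class $Y_{vj}$, then alarm number $j$ at $v$ contains $R'$ but not $R$. So this alarm reads $a$.
\end{itemize}
For a given $R$, these two alarms account for at most $2b$ agents. If the selected class is a slot class, any member of $Q$ in it satisfies the statement. If it is a child class, it has at most $k/2$ members of $Q$. The induction hypothesis then gives one of them for which neighbors inside the class account for at most $2b\log_2k$ further agents. This completes the induction.

Apply the statement at the root, where $k<3N$. By Step 2, all neighbors in $H$ of the resulting profile $R$ lie in $Y$. By (c), those in the same slot as $R$ have the same value of $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:consensus}]
At the node where the path of $R$ ends, take the first certificate that contains $R$ and has an admissible label. Let $f(R)$ be this label. The certificate exists by Lemma~\ref{lem:book}$(i)$ and the assumption on $\cM$. No alarm at this node contains $R$, so Lemma~\ref{lem:book}$(ii)$ gives Part $(i)$.

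For Part $(ii)$, order all profiles by repeatedly applying Lemma~\ref{lem:peel} to the set of remaining profiles and removing the profile it provides. Given $R_{-a}$, agent $a$ forms her guess in three steps.
\begin{enumerate}
\item She takes the last profile $R'$ in this order that satisfies $R'_{-a}=R_{-a}$.
\item If $\kappa(R')$ is empty, she lets $v$ be the root. Otherwise, let $u$ be the deepest node of $\kappa(R')$. She lets $v\coloneqq uj$, where $j$ is the position of the first alarm at $u$ that does not read $a$ and contains $R$.
\item She announces the label of the first certificate at $v$ that has an admissible label, does not read $a$, and contains $R$.
\end{enumerate}
If a required test does not exist, she announces a fixed admissible pair. None of these steps uses $R_a$.

Fix $R$. If $\kappa(R')\ne\kappa(R)$ in the first step, then $R'$ is a neighbor of $R$ through $a$ that was still present when $R$ was removed. This happens for at most $2b\log_2(6N)$ agents. Any other agent announces $f(R)$, unless she is read by the alarm that determines the last move on the path of $R$ or by the certificate that defines $f(R)$. The number of wrong guesses is therefore at most
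\[
2b\log_2(6N)+2b=4(\varepsilon N+D)\log_2(12N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $mn>N$, assign nobody. Instability is then at most $N\le\sqrt{mnN}$. Otherwise, use the consensus mechanism with $\varepsilon\coloneqq\sqrt{mn/N}$. The assumption on $\cM$ holds by Proposition~\ref{prop:cutoffs}$(i)$. Each student receives her reported favorite from a set of options that includes $\varnothing$ and does not depend on her report. So the mechanism is strategy-proof and assigns only acceptable schools.

We have $|P|\le(N+1)^{mn}$, $D=mn+1\le2mn$, and $\sigma=(m+1)!\le(N+1)^m$. Hence $L\le27mn\ln(N+1)$. Fix $R$, write $f(R)=(p,\theta)$, and let $E$ be the set of students whose guess differs from $f(R)$. By Proposition~\ref{prop:consensus},
\[
|E|\le12\sqrt{mnN}\log_2(12N)\quad\text{and}\quad\|\theta-h(p,R)\|\le108\sqrt{mnN}\ln(N+1).
\]
Since $(p,\theta)$ is admissible, some $y$ supporting $p$ satisfies
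\[
\sum_s\|h_s(p,R)-y_s\|\le\|\theta-h(p,R)\|+2mn.
\]
Every student outside $E$ receives her choice at $p$, and $mn\le\sqrt{mnN}$. The theorem follows from Proposition~\ref{prop:cutoffs}$(ii)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lex}]
We may assume $mn\le N$, as above. Fix a diversity-first school $s$. Call an integer vector $\Delta\in[-N,N]^n$ \emph{neutral} if its sum over every category is zero. Let $x\in[0,N]^n-t_s$ and $\lambda^0\in\partial\Phi_s(x)$. If $\Delta$ is neutral, then $\Phi_s$ is constant in the direction $\Delta$, so $\lambda^0\cdot\Delta=0$. If not, $\Phi_s$ is strictly concave in that direction. By compactness there is $\zeta>0$, independent of $x$, $\lambda^0$, and the non-neutral $\Delta$, such that
\begin{equation}\label{eq:gap}
\Phi_s(x+\Delta)-\Phi_s(x)\le\lambda^0\cdot\Delta-\zeta.
\end{equation}
Choose $K>\sum_a|w_s(a)|/\zeta$. Then choose $K'$ such that $w_s(a)+K\lambda^0_{\tau(a)}+K'>0$ for all $a$ and all such $\lambda^0$. Run the consensus mechanism with the index $\Psi_s(x)\coloneqq K\Phi_s(x)+K'\tot x$ for each diversity-first school, and take the adjustment from the proof of Proposition~\ref{prop:cutoffs}$(ii)$. There, $\lambda_{s,i}=K\lambda^0_i+K'$ for some $\lambda^0\in\partial\Phi_s(x)$, where $x=y_s-t_s=\xi(A_s)-t'_s$.

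If $\tot{y_s}<q_s$, then $\gamma_s=0$. The choice of $K'$ makes $s$ open to everyone, so $A_s$ consists of all its applicants, as required. Otherwise $|A_s|=q'_s$. Let $A$ be any set of $q'_s$ applicants, and put $\Delta\coloneqq\xi(A)-\xi(A_s)$. By \eqref{eq:kkt},
\[
K\lambda^0\cdot\Delta\le w_s(A_s)-w_s(A)<K\zeta.
\]
If $\Delta$ is not neutral, \eqref{eq:gap} shows that $A$ has a strictly lower index than $A_s$. If $\Delta$ is neutral, the indices are equal and $w_s(A)\le w_s(A_s)$. Thus $A_s$ is a diversity-first choice in the adjusted market.
\end{proof}

For the lower bound, we draw a random profile in Example~\ref{ex:lower}. Let $x_u=1$ if $\alpha_u$ is rigid and $x_u=-1$ if she is flexible, and define $y_u$ in the same way for $\beta_u$. The pairs $(x_u,y_u)$ are independent across $u$. Each sign is uniform, and $x_u=y_u$ with probability $\rho\coloneqq10^{-9}$.

\begin{lemma}\label{lem:lower}
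There are $c_0>0$ and an integer $\ell_0$ such that, for $\ell\ge\ell_0$, every strategy-proof random mechanism for Example~\ref{ex:lower} has expected instability at least $c_0\sqrt\ell$ at this random profile.
\end{lemma}

\begin{proof}
Let $e$ be the realized instability. If the lemma fails, there is a sequence of mechanisms with $\ell\to\infty$ and $\E e=o(\sqrt\ell)$. All limits below are taken along this sequence. For $0\le k\le\ell$, write
\[
X(k)\coloneqq\sum_{u\le k}x_u,\qquad Y(k)\coloneqq\sum_{u\le k}y_u,\qquad W(k)\coloneqq X(k)+Y(k),
\]
and let $X^*$, $Y^*$, and $W^*$ be the maxima of their absolute values. By Doob's inequality, $\E(X^*)^2$ and $\E(Y^*)^2$ are at most $4\ell$.

\medskip\noindent\emph{Step 1: The form of the matching.} For each realized profile and matching, fix an adjustment of size $e$, and call the students outside $E$ \emph{retained}. Since $e\le2\ell$, the adjusted capacities are at least $2\ell$ and do not bind. Every retained student is an applicant of her first choice. By stability, there are $j,j'\in\{0,\dots,\ell\}$ such that a retained $\alpha_u$ is at $s$ if and only if $u\le j$, and a retained $\beta_u$ is at $s'$ if and only if $u>j'$. With $\eta\coloneqq5e+2$, we claim that
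\begin{align}
\big|j-\min\{\ell,\ j'-Y(j')\}\big|&\le\eta,\label{eq:j}\\
\big|j'-\max\{0,\ j+X(\ell)-X(j)\}\big|&\le\eta.\label{eq:jprime}
\end{align}

Let $k_\alpha$ and $k_\beta$ count the retained students of each type at $s$, so that $j-e\le k_\alpha\le j$. The adjusted penalty at $s$ is $(k_\alpha-2k_\beta-z)^2$ for some $z$ with $|z|\le2e$. We have $|k_\alpha-2k_\beta|\le2e+2$, since otherwise dropping a student of the type in surplus would reduce the penalty by more than her merit.

The retained type-$\beta$ applicants of $s$ are the retained flexible students $\beta_u$ with $u\le j'$. Their number $F$ satisfies $|2F-(j'-Y(j'))|\le2e$. Since $k_\beta\le F$, we get $j\le j'-Y(j')+\eta$. If $k_\beta=F$, we also get $j\ge j'-Y(j')-\eta$. If $k_\beta<F$, then at most one retained type-$\alpha$ student is outside $s$. Otherwise $s$ could add two type-$\alpha$ applicants and one type-$\beta$ applicant, gaining merit at the same penalty. In that case $j\ge\ell-e-1$. This proves \eqref{eq:j}. The same argument at $s'$, with $\ell-j'$ in the role of $j$, proves \eqref{eq:jprime}.

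\medskip\noindent\emph{Step 2: The two cutoffs are close.} Define
\[
Z\coloneqq2\eta+|X(j)-X(j')|+|Y(j)-Y(j')|.
\]
Let $d\coloneqq\lceil\ell^{2/3}\rceil$, and let $M$ be the maximum of $|X(k)-X(k')|+|Y(k)-Y(k')|$ over $|k-k'|\le d$. Hoeffding's inequality and a union bound give $\E M=O(\sqrt{d\ln\ell})$. By \eqref{eq:j}, $|j-j'|\le Y^*+\eta$, so $Z\le4\eta+M+2(Y^*-d)^+$. Since $\E(Y^*-d)^+\le\E(Y^*)^2/d\le4\ell/d$, we obtain $\E Z=o(\sqrt\ell)$.

\medskip\noindent\emph{Step 3: Incentives.} Both reports of $\alpha_u$ rank $s$ first. By strategy-proofness, her probability of receiving $s$, given the other reports, does not depend on $x_u$. Otherwise a student who cares almost exclusively about her first choice would misreport. Put $\nu\coloneqq1-2\rho$. Conditional on all reports other than $x_u$, the variable $x_u+\nu y_u$ has mean zero. Therefore
\[
\E\big[(x_u+\nu y_u)\mathbf 1\{\alpha_u\text{ is assigned to }s\}\big]=0.
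\]
The indicator equals $\mathbf 1\{u\le j\}$ for all but at most $e$ values of $u$. Summing over $u$ gives $|\E[X(j)+\nu Y(j)]|\le2\E e$. The same argument, applied to the event that $\beta_u$ is not assigned to $s'$, gives $|\E[Y(j')+\nu X(j')]|\le2\E e$. Replacing $j'$ by $j$ in this expression changes it by at most $\E Z$. Eliminating $\E Y(j)$ yields
\begin{equation}\label{eq:ic}
(1-\nu^2)\,|\E X(j)|\le4\E e+\E Z=o(\sqrt\ell).
\end{equation}

\noindent\emph{Step 4: The vote.} If $j'-Y(j')<\ell$, then \eqref{eq:j} and \eqref{eq:jprime} give
\[
j\ge j'-Y(j')-\eta\ge j+X(\ell)-X(j)-Y(j')-2\eta,
\]
and hence $X(\ell)\le W^*+Z$. Thus $X(\ell)>W^*+Z$ implies $j\ge\ell-\eta$ by \eqref{eq:j}, and so $X(j)\ge X(\ell)-Z$. Similarly, if $j+X(\ell)-X(j)>0$, then
\[
j'\le j+X(\ell)-X(j)+\eta\le j'-Y(j')+X(\ell)-X(j)+2\eta,
\]
and hence $X(\ell)\ge-W^*-Z$. Thus $X(\ell)<-W^*-Z$ implies $j'\le\eta$ by \eqref{eq:jprime}, and so $X(j)\ge-Z$.

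Let $B$ be the event $|X(\ell)|\le W^*+Z$. We have shown that $X(j)\ge X(\ell)^+-Z-2X^*\mathbf 1_B$ in all cases. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:vote}
\E X(j)\ge\E X(\ell)^+-\E Z-4\sqrt{\ell\Pr(B)}.
\end{equation}
Put $\omega\coloneqq\rho^{1/3}=10^{-3}$. The increments of $W$ are independent, with mean zero and variance $4\rho$, so Kolmogorov's inequality gives $\Pr(W^*>\omega\sqrt\ell)\le4\omega$. By Step 2, $\Pr(Z>\omega\sqrt\ell)\to0$. By the central limit theorem, $\Pr(|X(\ell)|\le2\omega\sqrt\ell)\le2\omega$ for large $\ell$. Hence $\limsup\Pr(B)\le6\omega$. Since $\E X(\ell)^+/\sqrt\ell\to1/\sqrt{2\pi}$, inequality \eqref{eq:vote} gives
\[
\liminf\frac{\E X(j)}{\sqrt\ell}\ge\frac1{\sqrt{2\pi}}-4\sqrt{0.006}>0.
\]
This contradicts \eqref{eq:ic}, because $\nu\in(0,1)$ is fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Form $\lfloor m/2\rfloor$ disjoint pairs of schools and $\lfloor n/2\rfloor$ disjoint pairs of types. Let $G\coloneqq\lfloor m/2\rfloor\lfloor n/2\rfloor\ge mn/9$ and $\ell\coloneqq\lfloor N/(2G)\rfloor$. If $C'$ is large enough, then $\ell\ge\ell_0$ and $\ell\ge N/(4G)$.

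For each pair of schools and each pair of types, create a copy of Example~\ref{ex:lower}, with its own $2\ell$ students. The index of a paired school is the sum of its indices in the copies to which it belongs. These depend on disjoint pairs of coordinates. All targets are $0$ and all capacities are $2N$. The remaining data are arbitrary. Students find the schools outside their copy unacceptable, and students in no copy find every school unacceptable. Draw the reports in the different copies independently, as in Lemma~\ref{lem:lower}.

A minimal adjustment of a matching has size at most $N$, so the adjusted capacities do not bind. Each school's problem then separates across its copies. The adjustment therefore restricts to one that makes each copy stable, and different copies use disjoint students and disjoint target coordinates. (In the restriction, a student assigned outside her copy is treated as unassigned. She holds an unacceptable school and so belongs to $E$.) Hence the instability of the matching is at least the sum of the instabilities in the copies.

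Fix a strategy-proof random mechanism and a copy, and regard the reports in the other copies as part of the mechanism's randomness. In the induced mechanism, a student's probability of her first choice does not depend on whether she reports being rigid or flexible. This is the only consequence of strategy-proofness used in Lemma~\ref{lem:lower}. The expected instability is therefore at least
\[
Gc_0\sqrt\ell\ge\frac{c_0}2\sqrt{GN}\ge\frac{c_0}6\sqrt{mnN},
\]
and some profile attains at least this average.
\end{proof}

\end{document}
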